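# Differentiating the Poincaré series: a short proof of the Schapira–Tapie theorem on the regularity of entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schapira and Tapie proved that, on a strongly positively recurrent manifold of negative curvature, the topological entropy of the geodesic flow is $C^1$ along uniformly $C^1$ variations of the metric, and they computed its derivative. We give a short proof. Both partial derivatives of the reciprocal of the Poincaré series are integrals against one explicit measure on geodesic loops. A single counting inequality shows that the series diverges at the critical exponent and that these measures are tight. They then converge to the Bowen–Margulis measure, and the theorem follows by implicit differentiation.

## 1. Introduction

### 1.1 The theorem

Let $M$ be a connected manifold with universal cover $X$ and deck group $\Gamma$, and let $o\in X$. All metrics on $M$ are smooth and complete, and are lifted to $X$. For a metric $g$ and a subset $S\subset\Gamma$, put
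$$\delta_S(g)=\inf\Big\{s\ge0:\ \sum_{\gamma\in S}e^{-s\,d(o,\gamma o)}<\infty\Big\},\qquad \delta(g)=\delta_\Gamma(g).$$

Suppose that $g$ is negatively curved and $K\subset X$ is compact and nonempty. Let $\Gamma_K(g)$ be the set of $\gamma$ such that some geodesic segment from $K$ to $\gamma K$ meets $\Gamma K$ only inside $K\cup\gamma K$. We call $g$ *strongly positively recurrent* (SPR) if
$$\delta_{\Gamma_K(g)}(g)<\delta(g)\quad\text{for some }K.$$
In [ST] only certain sets $K$ ("nice preimages") are allowed, so their condition implies this one. As in [ST], $\Gamma$ is assumed non-elementary. We use only that it fixes no point of the visual boundary $\partial X$.

A family $(g_t)$, defined for $t$ near $0$, is *uniformly $C^1$* if $\dot g_t=\partial_tg_t$ exists, is continuous in $(t,x)$, and satisfies
$$|\dot g_t(v,v)|\le\kappa\,g_0(v,v)$$
for some constant $\kappa$. The continuity of $\dot g_t$ is implicit in [ST, Definition 6.1]; see §7.2.

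We identify the unit tangent bundles of all metrics with the bundle $SM$ of oriented tangent directions. On it we define
$$f_t(v)=\partial_t\log\|v\|_{g_t}=\frac{\dot g_t(v,v)}{2g_t(v,v)}.$$

**Theorem 1** (Schapira–Tapie [ST, Theorem 1.7 and Corollary 7.2]). *Let $(g_t)$ be a uniformly $C^1$ family of metrics with pinched negative curvature and bounded derivatives of the curvature. Suppose that $g_0$ is SPR. Then $t\mapsto h_{\rm top}(g_t)$ is $C^1$ near $0$, and*
$$\frac{d}{dt}\Big|_{t=0}h_{\rm top}(g_t)=-h_{\rm top}(g_0)\int_{S^{g_0}M}\frac{d}{dt}\Big|_{t=0}\|v\|_{g_t}\ d\bar m_0(v),$$
*where $\bar m_0$ is the normalized Bowen–Margulis measure of $g_0$, its measure of maximal entropy.*

### 1.2 Previous work

For compact $M$ the formula is due to Katok, Knieper and Weiss [KKW]. The only proof of Theorem 1 that I know is the original one. It has three parts.

1. A Katok-type inequality between the entropies of two metrics is proved using geodesic currents, Morse correspondences, local entropies and Gibbs measures.
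2. Finiteness of the Bowen–Margulis measure is proved using Patterson's modified series, the Hopf–Tsuji–Sullivan theorem and the criterion of Pit and Schapira [PS].
3. The SPR property is shown to be stable, and the Bowen–Margulis measures are shown to vary continuously.

Some components have other proofs. Yang [Ya] obtains divergence of the Poincaré series from a growth gap by counting. Velozo [Ve] proves finiteness by another method, and Gouëzel, Schapira and Tapie [GST] extend it to Gibbs measures.

Recently Kim–Oh–Zimmer [KOZ] and Reyes–Wang [RW], building on Cantrell–Tanaka [CT], proved $C^1$ regularity of critical exponents in higher rank. They treat linear families of length functions rather than variations of a Riemannian metric. They also take finiteness and ergodicity of Bowen–Margulis measures as inputs.

### 1.3 What is new

The main contribution is the proof. Let $P(t,s)$ be the Poincaré series of $g_t$, and write $\delta(t)=\delta(g_t)$. For $s>\delta(t)$, define a measure on $SM$ by
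$$m_{t,s}(\varphi)=\frac1{P(t,s)^2}\sum_{\gamma\in\Gamma}e^{-s\,d_t(o,\gamma o)}\int_{[o,\gamma o]_t}\varphi. \tag{1}$$
Here $\varphi$ is evaluated on the tangent direction of a minimizing $g_t$-geodesic and integrated with respect to $g_t$-arc length. Termwise differentiation gives
$$\partial_s(1/P)=m_{t,s}(1),\qquad \partial_t(1/P)=s\,m_{t,s}(f_t).$$
We show that $1/P$ vanishes on the curve $s=\delta(t)$ and that $m_{t,s}$ tends there to the Bowen–Margulis measure. The slope of the curve can then be read off.

This replaces all three parts above and uses no ergodic theory. It also gives the following statement, which needs no lower curvature bound and no control on spatial derivatives of the metrics. For the derivative at $0$, it needs no curvature assumption at all on the perturbed metrics.

**Theorem 2.** *Let $(g_t)$ be uniformly $C^1$. Suppose that $g_0$ has curvature at most $-a^2<0$, is SPR, and has $\delta(0)<\infty$. Then there is an open interval $I\ni0$ such that the following holds, where $N$ is the set of $t\in I$ for which $g_t$ has negative curvature.*

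*(a) For $t\in N$, the Bowen–Margulis measure $m_t$ of $g_t$ is unique, finite and nonzero. Its normalization $\bar m_t$ is narrowly continuous on $N$.*

*(b) The function $\delta:I\to\mathbb R$ is differentiable at every $t\in N$, with*
$$\delta'(t)=-\delta(t)\int f_t\,d\bar m_t,$$
*and this expression is continuous on $N$.*

"Narrowly" means against bounded continuous functions.

To pass to Theorem 1 we use, as [ST] does, the theorem of Otal and Peigné [OP]. For pinched negative curvature with bounded derivatives, it says that $h_{\rm top}(g)=\delta(g)$, and that a finite Bowen–Margulis measure, once normalized, is the unique measure of maximal entropy. Pinching gives $\delta(0)<\infty$ by volume comparison. Thus Theorem 1 follows from the case $N=I$ of Theorem 2. A recent preprint [LL] removes the pinching from the Otal–Peigné theorem; we do not need it.

**Sources of ideas.** Orbital measures and shadows are due to Patterson [Pa] and Sullivan [Su]. Cutting geodesics at excursions from a compact set appears in [DOP, PS, Ya, ST]. The inequality $F'\le CF^2$ is modelled on Aizenman and Newman's bound for percolation [AN]. For a fixed metric, sharper equidistribution results follow from mixing [Ro]. Deducing continuity of conformal measures from their uniqueness is also done in [ST].

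### 1.4 Background

The proof of Theorem 2 uses the following textbook facts. For the first two, see [BH, Chapters II.2, II.8 and III.H].

**(F1)** A Hadamard manifold of curvature at most $-a^2<0$ is Gromov hyperbolic. In it, every $2$-bi-Lipschitz path lies within uniformly bounded Hausdorff distance of the geodesic with the same endpoints (the Morse lemma). Hyperbolicity and the boundary are preserved by bi-Lipschitz changes of metric.

**(F2)** Let $X$ be a Gromov hyperbolic Hadamard manifold of negative curvature, with compactification $\bar X=X\cup\partial X$.

- Distinct points of $\bar X$ are joined by a unique geodesic.
- If $x_n\to\xi$ and $y_n\to\eta\ne\xi$ in $\bar X$, then $d(o,[x_n,y_n])$ stays bounded.
- If $p_n\to p\in X$ and $z_n\to\xi\in\partial X$, then $[p_n,z_n]$ converges locally uniformly to the ray $[p,\xi)$. No other ray from $p$ stays in a bounded neighbourhood of this one.
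- The Busemann function $b_\xi(x,y)=\lim_{z\to\xi}\big(d(x,z)-d(y,z)\big)$ exists and is continuous.

**(F3)** Let $\mu_n\to\mu$ weakly be probability measures on a compact metric space, with all $\mu_n$ carried by $Y_0$ and $\mu$ carried by $Y_\infty$. Let $\Phi_n,\Phi$ be uniformly bounded Borel functions such that $\Phi_n(y_n)\to\Phi(y)$ whenever $Y_0\ni y_n\to y\in Y_\infty$. Then $\mu_n(\Phi_n)\to\mu(\Phi)$. This follows from Skorokhod's representation theorem and bounded convergence.

We also recall the definition of the Bowen–Margulis measure. In the setting of (F2), with $\delta=\delta(g)$, a finite positive measure $\nu$ on $\partial X$ is *conformal* if
$$d(\gamma_*\nu)(\xi)=e^{-\delta\, b_\xi(\gamma o,o)}\,d\nu(\xi)\qquad\text{for all }\gamma\in\Gamma.$$
For $\varphi\in C_c(SX)$ put $\bar\varphi=\sum_{\alpha\in\Gamma}\varphi\circ\alpha$. Every element of $C_c(SM)$ has this form. The *Bowen–Margulis measure* of a conformal probability measure $\nu$ is given by
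$$m(\bar\varphi)=\iint\Phi\,d\nu\,d\nu,\qquad \Phi(\xi,\eta)=e^{\delta(b_\xi(o,p)+b_\eta(o,p))}\int_{(\xi,\eta)}\varphi. \tag{2}$$
Here $p$ is any point of the geodesic $(\xi,\eta)$, and $\Phi(\xi,\xi)=0$. Changing $o$ only multiplies $m$ by a constant.

Since $\Gamma$ fixes no boundary point, a nonzero conformal measure is never concentrated at one point. In particular $m\neq0$.

## 2. Set-up and the gradient of $1/P$

Fix a set $K$ witnessing that $g_0$ is SPR, and take $o\in K$. Write $\Gamma_K=\Gamma_K(g_0)$, let $d_t$ be the distance of $g_t$, and put $|\gamma|_t=d_t(o,\gamma o)$.

On a small interval $I\ni0$ we have $g_t\ge g_0/2$, hence $|f_t|\le\kappa$. Therefore, for $t,t'\in I$,
$$\|v\|_{g_t}\le e^{\kappa|t-t'|}\|v\|_{g_{t'}},\qquad d_t\le e^{\kappa|t-t'|}d_{t'},\qquad \delta(t)\le e^{\kappa|t-t'|}\delta(t'). \tag{3}$$
In particular $\delta$ is Lipschitz. Choose numbers with
$$\delta_{\Gamma_K}(g_0)<\sigma<s_0<\delta(0)<s_1,$$
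and shrink $I$ so that, for $t,t'\in I$,
$$d_t\le2d_{t'},\qquad s_0\,d_t\ge\sigma\, d_0,\qquad s_0<\delta(t)<s_1. \tag{4}$$
This is the interval of Theorem 2. By (F1), for $t\in N$ the metric $g_t$ satisfies (F2), and $\Gamma$ fixes no point of its boundary.

A *$t$-segment* is a minimizing unit-speed $g_t$-geodesic in $X$. For all $x,y$ choose a $t$-segment $[x,y]_t$ from $x$ to $y$, equivariantly under $\Gamma$. For $t\in N$ it is unique.

By (4) and the Morse lemma there is a constant $D$ such that, in every distance $d_t$ with $t\in I$:

- $K$ has diameter at most $D$;
- any two segments with the same endpoints, for any two parameters in $I$, are at Hausdorff distance at most $D$.

Consequently
$$d_t(x,p)+d_t(p,y)\le d_t(x,y)+2D\qquad\text{for }p\in[x,y]_0. \tag{5}$$

Put
$$U=\{(t,s):t\in I,\ \delta(t)<s<s_1\},\qquad P(t,s)=\sum_{\gamma}e^{-s|\gamma|_t},\qquad Q=1/P.$$
For $(t,s)\in U$, define $m_{t,s}$ by (1).

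**Lemma 3.** *On $U$ we have $\partial_sQ=m_{t,s}(1)$. For fixed $s$, the function $Q$ is locally Lipschitz in $t$, and $\partial_tQ=s\,m_{t,s}(f_t)$ for almost every $t$.*

*Proof.* The first formula is termwise differentiation of a Dirichlet series.

By (3), the functions $t\mapsto|\gamma|_t$ are Lipschitz. So at almost every $t$ they are all differentiable. Fix such a $t$. The $g_\tau$-length of the fixed curve $[o,\gamma o]_t$ is at least $|\gamma|_\tau$, with equality at $\tau=t$. The two functions of $\tau$ therefore have the same derivative at $t$:
$$\partial_t|\gamma|_t=\int_{[o,\gamma o]_t}f_t.$$
Thus $|\partial_te^{-s|\gamma|_t}|\le s\kappa|\gamma|_te^{-s|\gamma|_t}$ almost everywhere. Near a point $(t_0,s)\in U$, (3) bounds this by $Ce^{-s'|\gamma|_{t_0}}$ for some $s'>\delta(t_0)$, which is summable. Hence $P\geq1$ is locally Lipschitz in $t$ and may be differentiated termwise almost everywhere. ∎

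## 3. The counting inequality

This is the only step that uses the SPR hypothesis.

**Lemma 4.** *There is a function $E:[0,\infty)\to[0,\infty)$, with $E(R)\to0$ as $R\to\infty$, such that for all $(t,s)\in U$:*

*(a) $m_{t,s}$ gives mass at most $E(R)$ to the directions based at $g_t$-distance at least $R$ from the image of $o$ in $M$;*

*(b) $Q(t,s)\le E(0)\,(s-\delta(t))$.*

*In particular, the measures $m_{t,s}$ have uniformly bounded mass and are tight.*

*Proof.* **Cutting.** Call $\gamma=\alpha\omega\beta$ a *good factorization* if
$$\omega\in\Gamma_K\qquad\text{and}\qquad|\alpha|_t+|\omega|_t+|\beta|_t\le|\gamma|_t+8D.$$
Put $r(\omega)=2|\omega|_0+6D$. We claim that every $x\in[o,\gamma o]_t$ satisfies $d_t(x,\alpha o)\le r(\omega)$ for some good factorization of $\gamma$.

Choose $x'\in[o,\gamma o]_0$ with $d_t(x,x')\le D$. Let $p$ be the last point of $[o,x']_0$ in the closed set $\Gamma K$, and let $q$ be the first point of $[x',\gamma o]_0$ in $\Gamma K$. Choose $\alpha,\omega$ with $p\in\alpha K$ and $q\in\alpha\omega K$, and put $\beta=(\alpha\omega)^{-1}\gamma$.

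The segment $[p,q]_0$, which may be a single point, meets $\Gamma K$ only at its ends. Hence $\omega\in\Gamma_K$. Applying (5) twice gives
$$d_t(o,p)+d_t(p,q)+d_t(q,\gamma o)\le|\gamma|_t+4D.$$
Replacing $p$ by $\alpha o$ and $q$ by $\alpha\omega o$ costs at most $4D$ more, so the factorization is good. Using (5) once more,
$$d_t(x,\alpha o)\le d_t(x',p)+2D\le d_t(p,q)+4D\le|\omega|_t+6D\le r(\omega).$$
This proves the claim.

Let $\ell_R(\gamma)$ be the time that $[o,\gamma o]_t$ spends at $d_t$-distance at least $R$ from $\Gamma o$. In particular $\ell_0(\gamma)=|\gamma|_t$. A minimizing geodesic spends time at most $2r$ in a ball of radius $r$, so the claim gives
$$\ell_R(\gamma)\le\sum_{\substack{\gamma=\alpha\omega\beta\ \text{good}\\ r(\omega)\ge R}}2r(\omega). \tag{6}$$

**Summing.** For $T>0$ and $0\le u\le s-s_0$, consider the weights
$$w(\gamma)=\exp\big(-s|\gamma|_t+u\min(|\gamma|_t,T)\big),\qquad F(u)=\sum_\gamma w(\gamma)\le e^{uT}P(t,s)<\infty.$$
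The function $\min(|\cdot|_t,T)$ is subadditive on $\Gamma$. So, by (4), every good factorization satisfies
$$w(\gamma)\le e^{8Ds_1}w(\alpha)w(\omega)w(\beta)\le e^{8Ds_1}\,w(\alpha)\,e^{-\sigma|\omega|_0}\,w(\beta).$$
Multiply (6) by $w(\gamma)$ and sum over $\gamma$. Since $(\alpha,\omega,\beta)$ determines $\gamma$, we obtain
$$\sum_\gamma\ell_R(\gamma)w(\gamma)\le E(R)\,F(u)^2,\qquad\text{where}\quad E(R)=2e^{8Ds_1}\sum_{\substack{\omega\in\Gamma_K\\ r(\omega)\ge R}}r(\omega)e^{-\sigma|\omega|_0}. \tag{7}$$
The series $E(0)$ converges because $\sigma>\delta_{\Gamma_K}(g_0)$. Hence $E(R)\to0$.

**Conclusion.** Taking $u=0$ in (7) gives (a).

Taking $R=0$ gives $F'\le E(0)F^2$, that is, $(1/F)'\ge-E(0)$. Therefore
$$Q(t,s)=\frac1{F(0)}\le\frac1{F(u)}+E(0)\,u.$$
If $s-\delta(t)<u\le s-s_0$, then $F(u)\uparrow P(t,s-u)=\infty$ as $T\to\infty$. So $Q(t,s)\le E(0)u$. Letting $u\downarrow s-\delta(t)$ gives (b). ∎

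## 4. Limits of geodesics

In §4 and §5 we fix $t\in N$ and consider sequences $t_n\to t$ in $I$. Objects without a subscript, such as $d$, $|\gamma|$, $\delta$, $b_\xi$ and $\bar X$, refer to $g_t$. We abbreviate $d_{t_n}$ to $d_n$ and $[x,y]_{t_n}$ to $[x,y]_n$.

**Lemma 5.** *Let $p_n\to p$ and $q_n\to q$ in $X$, and let $z_n\in X$ tend to $\xi\in\partial X$. Let $c_n$ be any $t_n$-segment from $p_n$ to $z_n$, and let $c$ be the ray $[p,\xi)$. Then:*

*(a) $c_n\to c$ locally uniformly, and $\dot c_n\to\dot c$ in measure on bounded intervals;*

*(b) $d_n(q_n,z_n)-d_n(p_n,z_n)\to b_\xi(q,p)$.*

*Proof.* (a) By (3) and the Arzelà–Ascoli theorem, every subsequence of $(c_n)$ has a further subsequence converging to a $g_t$-geodesic ray from $p$. Each $c_n$ is within Hausdorff distance $D$ of $[p_n,z_n]$, and these segments converge to $c$. So the limit ray stays in a bounded neighbourhood of $c$, and equals $c$ by (F2).

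For the tangent vectors, extend $c$ backwards and put $\rho=d(c(-1),\cdot)$. Near the ray this function is smooth with unit gradient, and $\nabla\rho(c)=\dot c$. By (3), $\|\dot c_n\|\to1$ uniformly. Hence
$$\int_0^T\|\dot c_n-\nabla\rho(c_n)\|^2=\int_0^T\|\dot c_n\|^2+T-2\big(\rho(c_n(T))-\rho(c_n(0))\big)\longrightarrow T+T-2T=0.$$
Since $\nabla\rho(c_n)\to\dot c$ uniformly on $[0,T]$, this proves (a).

(b) For fixed $T$, the triangle inequality gives
$$d_n(q_n,z_n)-d_n(p_n,z_n)\le d_n(q_n,c_n(T))-T\longrightarrow d(q,c(T))-T.$$
Letting $T\to\infty$, the upper limit of the left side is at most $b_\xi(q,p)$. Exchanging the roles of $p$ and $q$ shows that its lower limit is at least $-b_\xi(p,q)=b_\xi(q,p)$. ∎

## 5. Convergence to the Bowen–Margulis measure

Let $(t_n,s_n)\in U$ tend to $(t,\delta(t))$. Consider Patterson's probability measures on $\bar X$,
$$\nu_n=Q(t_n,s_n)\sum_{z\in\Gamma o}e^{-s_nd_n(o,z)}\,\mathcal D_z,$$
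where $\mathcal D_z$ is the Dirac mass at $z$.

**Lemma 6.** *The metric $g_t$ has exactly one conformal probability measure $\nu$, and $\nu_n\to\nu$ weakly.*

Uniqueness is classical for divergent groups in curvature bounded away from zero [Su, Ro]. We include a proof, because Lemma 4(b) allows a direct one.

*Proof.* **Limits are conformal.** By Lemma 4(b), $Q(t_n,s_n)\to0$. So every weak limit of $(\nu_n)$ is carried by $\partial X$. For fixed $\gamma$, the density of $\gamma_*\nu_n$ with respect to $\nu_n$ is
$$e^{-s_n(d_n(\gamma o,z)-d_n(o,z))},$$
which is bounded uniformly in $n$ and $z$. By Lemma 5(b) and (F3), every weak limit is conformal.

It remains to prove uniqueness. Let $\nu$ be a weak limit obtained from a sequence with $t_n=t$. We show that every nonzero conformal measure $\lambda$ dominates a positive multiple of $\nu$.

**Shadows.** For $z\in X$, let $V_r(z)=\{\xi\in\partial X:d(o,[z,\xi))\le r\}$. There exist $r,c_0>0$ such that $\lambda(V_r(z))\ge c_0$ for all $z$.

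Indeed, otherwise $\lambda(V_k(z_k))\to0$ for some points $z_k$, and along a subsequence $z_k\to\zeta\in\bar X$. By (F2), each boundary point $\xi\ne\zeta$ then lies in $V_k(z_k)$ for all large $k$. By Fatou's lemma $\lambda$ is concentrated at $\zeta$, which is impossible.

Let $O_\gamma=\gamma V_r(\gamma^{-1}o)=\{\xi:d(\gamma o,[o,\xi))\le r\}$. Conformality gives
$$c_0\le\gamma_*\lambda(O_\gamma)\le e^{\delta|\gamma|}\lambda(O_\gamma). \tag{8}$$

If $\xi\in O_\gamma$ and $k\le|\gamma|<k+1$, then $\gamma o$ is within $2r+1$ of the point of $[o,\xi)$ at distance $k$ from $o$. For given $\xi$ and $k$, there are thus at most $J=\#\{\gamma:|\gamma|\le4r+2\}$ such $\gamma$. Summing over integers $k\geq0$, we get for $s>\delta$
$$\sum_\gamma e^{-(s-\delta)|\gamma|}\,\mathbf 1_{O_\gamma}\le\frac J{1-e^{-(s-\delta)}}. \tag{9}$$

**Domination.** Let $\psi\ge0$ be continuous on $\bar X$, and let $\varepsilon>0$. The angle at $o$ between $\gamma o$ and a point of $O_\gamma$ tends to $0$ uniformly as $|\gamma|\to\infty$. So $\psi(\gamma o)\le\psi+\varepsilon$ on $O_\gamma$ for all but finitely many $\gamma$. By (8) and (9),
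$$\sum_\gamma e^{-s|\gamma|}\psi(\gamma o)\le C_{\psi,\varepsilon}+\frac{J\,\lambda(\psi+\varepsilon)}{c_0\,(1-e^{-(s-\delta)})},$$
with $C_{\psi,\varepsilon}$ independent of $s$.

Multiply by $Q(t,s)\le E(0)(s-\delta)$. Let $s\to\delta$ along the sequence defining $\nu$, and then let $\varepsilon\to0$. This gives $\nu(\psi)\le E(0)Jc_0^{-1}\lambda(\psi)$, which is the required domination.

Finally, let $\lambda$ be any conformal probability measure, and let $\theta$ be the largest number with $\theta\nu\le\lambda$. The measure $\lambda-\theta\nu$ is conformal. If it were nonzero, it would dominate a positive multiple of $\nu$, contradicting the choice of $\theta$. So $\lambda=\theta\nu$, and $\theta=1$. ∎

Let $m_t$ be the Bowen–Margulis measure (2) of $\nu$.

**Proposition 7.** *The measure $m_t$ is finite, $m_{t_n,s_n}\to m_t$ narrowly, and $m_{t_n,s_n}(f_{t_n})\to m_t(f_t)$.*

*Proof.* Let $\varphi\in C_c(SX)$. Insert $\bar\varphi=\sum_\alpha\varphi\circ\alpha$ into (1), and put $x=\alpha o$ and $y=\alpha\gamma o$. This gives the exact identity
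$$m_{t_n,s_n}(\bar\varphi)=Q(t_n,s_n)^2\sum_{x,y\in\Gamma o}e^{-s_nd_n(x,y)}\int_{[x,y]_n}\varphi=\iint\Phi_n\,d\nu_n\,d\nu_n,$$
where
$$\Phi_n(x,y)=e^{s_n(d_n(o,x)+d_n(o,y)-d_n(x,y))}\int_{[x,y]_n}\varphi.$$

Choose $R$ such that $\varphi$ is supported over the $d_n$-ball of radius $R$ about $o$, for every $n$. If $\Phi_n(x,y)\ne0$, then $[x,y]_n$ meets this ball. Hence $|\Phi_n|\le2Re^{2Rs_1}\|\varphi\|_\infty$.

Now let $x_n\to\xi$ and $y_n\to\eta$, with $x_n,y_n\in\Gamma o$ and $\xi,\eta\in\partial X$. We claim that $\Phi_n(x_n,y_n)\to\Phi(\xi,\eta)$, with $\Phi$ as in (2). By passing to subsequences, it suffices to treat two cases.

*Case 1: $d(o,[x_n,y_n]_n)\to\infty$.* Then $\Phi_n(x_n,y_n)=0$ for large $n$. By the Morse lemma, also $d(o,[x_n,y_n])\to\infty$. So $\xi=\eta$ by (F2), and $\Phi(\xi,\eta)=0$.

*Case 2: some points $p_n\in[x_n,y_n]_n$ converge to a point $p\in X$.* Cut the segment at $p_n$. By Lemma 5(a), the two halves converge to $[p,\xi)$ and $[p,\eta)$. Their union is a limit of $t_n$-segments, so by (3) it is a $g_t$-geodesic. Thus $\xi\neq\eta$, and this geodesic is $(\xi,\eta)$.

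Measure time from $p_n$. The integrands then vanish outside a fixed bounded interval, so Lemma 5(a) and bounded convergence give
$$\int_{[x_n,y_n]_n}\varphi\longrightarrow\int_{(\xi,\eta)}\varphi.$$
Moreover $d_n(x_n,y_n)=d_n(p_n,x_n)+d_n(p_n,y_n)$. So Lemma 5(b) gives
$$d_n(o,x_n)+d_n(o,y_n)-d_n(x_n,y_n)\longrightarrow b_\xi(o,p)+b_\eta(o,p).$$
This proves the claim.

By Lemma 6, $\nu_n\otimes\nu_n\to\nu\otimes\nu$. Hence (F3) gives $m_{t_n,s_n}(\bar\varphi)\to m_t(\bar\varphi)$, which is convergence against all of $C_c(SM)$. By Lemma 4(a) the measures have bounded mass and are tight. So $m_t$ is finite and the convergence is narrow.

The last assertion follows from tightness, since $|f_{t_n}|\le\kappa$ and $f_{t_n}\to f_t$ uniformly on compact sets. ∎

## 6. Proof of Theorem 2

For $t\in N$, we have shown that $m_t$ is unique, finite and nonzero.

**The derivative.** Fix $t\in N$, and put
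$$A=m_t(1)>0,\qquad B=\delta(t)\,m_t(f_t).$$
By Proposition 7, the expressions for $\partial_sQ$ and $\partial_tQ$ in Lemma 3 tend to $A$ and $B$ as a point of $U$ tends to $(t,\delta(t))$. By Lemma 4(b), $Q(t',s)\to0$ as $s\downarrow\delta(t')$, for every $t'\in I$.

Let $L$ be strictly larger than the Lipschitz constant of $\delta$. For small $h\ne0$, put $s=\delta(t)+L|h|$. The horizontal segment from $(t,s)$ to $(t+h,s)$ lies in $U$. Integrate along it, and along the two vertical segments joining its ends to the graph of $\delta$. All three segments have length $O(|h|)$, so
$$\begin{aligned}
Q(t+h,s)-Q(t,s)&=Bh+o(h),\\
Q(t,s)&=A\,(s-\delta(t))+o(h),\\
Q(t+h,s)&=A\,(s-\delta(t+h))+o(h).
\end{aligned}$$
Therefore $A\,(\delta(t)-\delta(t+h))=Bh+o(h)$. That is,
$$\delta'(t)=-\frac BA=-\delta(t)\int f_t\,d\bar m_t.$$

**Continuity.** Let $t_n\to t$ in $N$, and let $\varphi$ be bounded and continuous on $SM$. By Proposition 7 at the parameter $t_n$, we can choose $s_n$ with $(t_n,s_n)\in U$ and $s_n<\delta(t_n)+1/n$ such that
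$$|m_{t_n,s_n}(\varphi)-m_{t_n}(\varphi)|+|m_{t_n,s_n}(f_{t_n})-m_{t_n}(f_{t_n})|<1/n.$$
Proposition 7 at the parameter $t$ then gives
$$m_{t_n}(\varphi)\to m_t(\varphi),\qquad m_{t_n}(f_{t_n})\to m_t(f_t).$$
Since $\varphi=1$ is allowed, both $\bar m_t$ and $\delta'(t)$ are continuous on $N$. This proves Theorem 2, and hence Theorem 1. ∎

## 7. Two complements

Neither of these is needed for the proofs above.

### 7.1 Stability of the SPR property

Schapira and Tapie also prove that nearby metrics are SPR [ST, Theorem 7.1]. The cutting argument gives this for every $t\in N$.

Measure distances with $d_0$. Choose $\Delta$ so that each side of a $g_0$-geodesic quadrilateral lies within $\Delta$ of the other three. Let $K'$ be any compact set such that $\Gamma K'$ contains the closed $(D+\Delta)$-neighbourhood of $\Gamma K$. Nice preimages of large compact subsets of $M$ have this property.

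Let $\gamma\in\Gamma_{K'}(g_t)$, witnessed by $[x,\gamma y]_t$ with $x,y\in K'$. A point $z\in[o,\gamma o]_0\cap\Gamma K$ is within $\Delta$ of $[o,x]_0$, of $[\gamma y,\gamma o]_0$, or of $[x,\gamma y]_0$. In the last case it is within $D+\Delta$ of a point of $[x,\gamma y]_t$. That point lies in $\Gamma K'$, and hence in $K'\cup\gamma K'$. In every case, $z$ is within a constant $C=C(K')$ of $o$ or of $\gamma o$.

If $|\gamma|_0>2C$, cut as in Lemma 4, taking $x'$ to be the midpoint of $[o,\gamma o]_0$. This gives $\gamma=\alpha\omega\beta$ with $\omega\in\Gamma_K$ and $|\alpha|_0,|\beta|_0\le C+D$. There are finitely many such $\alpha$ and $\beta$. So, by (4),
$$\delta_{\Gamma_{K'}(g_t)}(g_t)\le\delta_{\Gamma_K}(g_t)\le s_0<\delta(t).$$

### 7.2 The regularity hypothesis

Definition 6.1 of [ST] lists the bound on $\dot g_t$ and local $C^1$ convergence $g_t\to g_0$. We did not need the latter. Some continuity of $\dot g_t$ must, however, be understood in the term "$C^1$ variation". Indeed, let $\phi(t)=t^2\sin(1/t)$. The family $g_t=e^{2\phi(t)}g_0$ satisfies both listed conditions, but $\delta(t)=e^{-\phi(t)}\delta(0)$ is not $C^1$.

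For the formula at $t=0$ alone, it suffices that $|g_t-g_0|\le\kappa|t|g_0$ and that $(g_t-g_0)/t\to\dot g_0$ uniformly on compact sets.

To see this, take a compact $W\subset M$ and $\varepsilon\in(0,1)$. By smoothing $\dot g_0$ and using a cutoff, choose smooth symmetric tensors $k_\pm$ with $|k_\pm|\le(\kappa+1)g_0$ such that
$$k_-\le\frac{g_t-g_0}{t}\le k_+\ \text{ for small }t\neq0,\qquad k_+-k_-\le\varepsilon g_0\ \text{ over }W.$$
Then $g_t$ lies between $g_0+tk_-$ and $g_0+tk_+$, and the critical exponent is monotone in the metric. Apply Theorem 2 at $0$ to these two families. Every limit point of $(\delta(t)-\delta(0))/t$ as $t\to0$ then lies between the two numbers
$$-\frac{\delta(0)}2\int_{S^{g_0}M} k_\pm(v,v)\,d\bar m_0(v).$$
Letting $W\uparrow M$ and $\varepsilon\to0$ gives the formula.
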